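\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cyclic centrally symmetric spheres]{Nearly neighborly centrally symmetric 3-spheres with transitive cyclic symmetry exist for every even $n\ge 8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Centrally symmetric sphere, neighborly triangulation, vertex-transitive triangulation, bistellar move}
\subjclass[2020]{57Q15, 05E45, 52B05}

\begin{document}

\begin{abstract}
In 2004 Lutz stated two conjectures on nearly neighborly centrally symmetric spheres whose vertices are permuted transitively by a cyclic group. The first says that in every odd dimension~$d$ such spheres exist with any even number $n\ge 2d+2$ of vertices. The second says that in even dimensions the boundary of the cross-polytope is the only one. For $d=3$ Lutz proved the first conjecture for $n$ divisible by~$4$, while for $n\equiv 2\pmod 4$ examples were known only up to $n=22$. We settle the three-dimensional case by an explicit series of spheres covering all remaining values of~$n$. We also prove the second conjecture in all even dimensions, without the neighborliness assumption. The first conjecture remains open in odd dimensions $d\ge5$.
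\end{abstract}

\maketitle

\section{Introduction}\label{section_intro}

A simplicial complex is \textit{centrally symmetric} if it has a simplicial involution that maps no nonempty simplex to itself. Two vertices swapped by the involution are called \textit{antipodal}; they are never joined by an edge. A centrally symmetric $d$-sphere is \textit{nearly neighborly} if any $\lfloor (d+1)/2\rfloor$ vertices, no two of which are antipodal, span a simplex. The basic example is the boundary of the $(d+1)$-dimensional cross-polytope, which has $2d+2$ vertices. By a theorem of Adin~\cite{Adi91} and Stanley (see~\cite{Joc95}), nearly neighborly spheres maximize all face numbers among centrally symmetric spheres with the given dimension and number of vertices.

In 1967 Gr\"unbaum~\cite[p.~116]{Gru67} observed that there is a nearly neighborly centrally symmetric $4$-polytope with $10$ vertices, but none with $12$ or more. Spheres behave differently. In 1995 Jockusch~\cite{Joc95} constructed nearly neighborly centrally symmetric $3$-spheres with any even number $n\ge8$ of vertices, and in 2020 Novik and Zheng~\cite{NoZh20} extended his result to all dimensions. Both constructions add one antipodal pair of vertices at a time and make no attempt to keep any symmetry besides the involution.

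Without central symmetry, the maximal face numbers in odd dimensions are attained by boundaries of cyclic polytopes, and these are highly symmetric. Let us call a simplicial complex on the vertex set $\Z_n=\Z/n\Z$ \textit{cyclic} if it is invariant under the shift $x\mapsto x+1$. After a computer enumeration, Lutz~\cite[Section~2]{Lut04} made the following two conjectures. He named the first one the \textit{Centrally Symmetric Cyclic Upper Bound Conjecture}.

\begin{conj}[Lutz]\label{conj_odd}
For every odd~$d$ and every even $n\ge 2d+2$, there is a cyclic nearly neighborly centrally symmetric $d$-sphere with $n$ vertices.
\end{conj}

\begin{conj}[Lutz]\label{conj_even}
For every even~$d$, the only cyclic nearly neighborly centrally symmetric $d$-sphere is the boundary of a cross-polytope.
\end{conj}

Conjecture~\ref{conj_odd} is trivial for $d=1$. For $d=3$, Lutz~\cite[Section~3]{Lut04} proved it for all $n$ divisible by~$4$, and his enumeration gave examples with $n=10$, $14$, $18$, and~$22$. We know of no earlier example with $n\equiv2\pmod4$ and $n\ge 26$. Conjecture~\ref{conj_even} was verified in~\cite{Lut04} for $d=2$ and, by computer, for $(d,n)=(4,12)$, $(4,14)$, and~$(6,16)$.

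Our main result completes the proof of Conjecture~\ref{conj_odd} in dimension three.

\begin{theorem}\label{theorem_main}
For every even $n\ge 8$, there is a cyclic nearly neighborly centrally symmetric combinatorial $3$-sphere with $n$ vertices.
\end{theorem}

Our second result is a stronger form of Conjecture~\ref{conj_even}.

\begin{theorem}\label{theorem_even}
Let $K$ be a cyclic simplicial sphere of even dimension~$d$. Then $K$ has at most $2d+2$ vertices. If, in addition, $K$ is centrally symmetric, then $K$ is the boundary of the $(d+1)$-dimensional cross-polytope.
\end{theorem}

\begin{remark}
We do not prove Conjecture~\ref{conj_odd} for $d\ge5$. Our construction relies on Heegaard splittings and on the fact that in dimension three neighborliness is a condition on edges only.
\end{remark}

The spheres are listed in Section~\ref{section_result}, and the proof of Theorem~\ref{theorem_main} is outlined in Section~\ref{section_scheme}. Sections~\ref{section_initial}--\ref{section_proof} carry out this proof. Theorem~\ref{theorem_even} is proved in Section~\ref{section_fixed}. None of the arguments uses a computer.

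\section{Triangulations with transitive cyclic symmetry}\label{section_result}

In Sections~\ref{section_result}--\ref{section_proof} we have $n=2m$, and all complexes have the vertex set~$\Z_n$. A \textit{combinatorial $3$-sphere} is a simplicial complex PL homeomorphic to~$S^3$.

The \textit{length} of an edge $\{x,y\}$ is the number $\ell\in\{1,\ldots,m\}$ such that $y-x\equiv\pm\ell\pmod n$. By the \textit{lengths of a complex} we mean the lengths of its edges. A cyclic complex that contains one edge of length~$\ell$ contains all of them, and for $\ell<m$ there are exactly $n$ such edges. If $m$ is not a length of a cyclic complex, then $x\mapsto x+m$ is a central symmetry of it. Therefore a cyclic $3$-sphere whose lengths are exactly $1,2,\ldots,m-1$ is centrally symmetric and nearly neighborly.

We write $[a,b,c,d]$ for the orbit of the tetrahedron $\{a,b,c,d\}$, that is, for the set of all its translates. The same notation is used for triangles. A complex will be specified by the orbits of its maximal simplices.

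\begin{theorem}\label{theorem_main_detail}
For odd $m\ge7$, let $K_n$ be the complex with the orbits
\begin{equation}\label{eq_odd}
\begin{gathered}
{}[0,1,i,i+4],\qquad 2\le i\le m-6,\\
[0,1,2,m-4],\qquad [0,1,3,m-3],\qquad [0,1,4,m+2],\\
[0,1,m-2,m+2],\qquad [0,3,m-3,m+1].
\end{gathered}
\end{equation}
For even $m\ge4$, let $K_n$ be the complex with the orbits
\begin{equation}\label{eq_even}
\begin{gathered}
{}[0,1,i,i+2],\qquad 2\le i\le m-3,\\
[0,1,2,m-1],\qquad [0,2,m-1,m+1].
\end{gathered}
\end{equation}
In both cases $K_n$ is a combinatorial $3$-sphere whose lengths are exactly $1,2,\ldots,m-1$.
\end{theorem}

The only even $n\ge 8$ not covered here is $n=10$. In this case one takes the boundary of Gr\"unbaum's polytope, which is the cyclic complex with the orbits $[0,1,2,3]$, $[0,1,3,4]$, and $[0,1,4,7]$, see~\cite[Section~2]{Lut04}. So Theorem~\ref{theorem_main_detail} implies Theorem~\ref{theorem_main}.

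\begin{remark}
For even $m$ the existence statement is due to Lutz. We include this case because our method gives it in a few lines. For $n=14$ and $n=18$ the list~\eqref{eq_odd} gives two of the spheres found by his enumeration, namely, those denoted by ${}^3_{nn}14^{cy}_1$ and ${}^3_{nn}18^{cy}_9$ in~\cite{Lut04}.
\end{remark}

\section{Scheme of proof of Theorem~\ref{theorem_main_detail}}\label{section_scheme}

For odd $m$ we proceed in three steps.

\textsl{Step 1.} We glue a cyclic $3$-sphere $L_n$ from two solid tori. It has about a quarter of the required edges and no edge of length~$m$ (Section~\ref{section_initial}).

\textsl{Step 2.} We describe a sequence of bistellar moves, called a \textit{sweep}, that adds new lengths to a cyclic sphere and keeps it cyclic (Section~\ref{section_moves}).

\textsl{Step 3.} We show that three sweeps add every missing length smaller than~$m$ exactly once and turn $L_n$ into~$K_n$ (Section~\ref{section_proof}).

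For even $m$ the initial sphere is a join of two cycles, and one sweep suffices.

The following observation will be used to tell orbits apart. Suppose that a simplex is the image in~$\Z_n$ of a set of integers whose largest and smallest elements differ by $D<m$. Then it has exactly one edge of length~$D$, and all its other edges are shorter. We call such a simplex \textit{short} and call $D$ its \textit{diameter}. Short simplices of different diameters lie in different orbits.

\section{The initial sphere}\label{section_initial}

Let $m\ge7$ be odd. Put $r=m-2$, let $s\in\{3,5\}$ be congruent to~$r$ modulo~$4$, and put
$$
J=\{s,s+4,s+8,\ldots,r\}.
$$
Let $L_n$ be the complex with the orbits
\begin{equation}\label{eq_L}
[0,1,2,3],\qquad [0,1,3,4],\qquad [0,4,j,j+4],\quad j\in J,
\end{equation}
and, if $s=5$, with the additional orbit $[0,1,4,5]$.

\begin{propos}\label{propos_L}
The complex $L_n$ is a combinatorial $3$-sphere. Its set of lengths is $\{1,2,3,4\}\cup J$.
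\end{propos}

The proof uses the well-known operation of layering tetrahedra on a solid torus, see Jaco and Rubinstein~\cite{JaRu06}. In their language, $L_n$ is the universal cover of a layered lens space. Since we need an honest simplicial complex, we give the details.

For distinct positive integers $a$ and~$b$ with $a+b<m$, let $T(a,b)=T(b,a)$ be the two-dimensional complex with the orbits $[0,a,a+b]$ and $[0,b,a+b]$.

Let $N$ be the complex with the single orbit $[0,1,2,3]$. It is a solid torus. Indeed, the infinite chain of tetrahedra $\{i,i+1,i+2,i+3\}$, $i\in\Z$, is a cylinder $D^2\times\mathbb{R}$. Since $n\ge7$, the complex $N$ is the quotient of this chain by the shift by~$n$, and this shift preserves the orientation because $n$ is even. The boundary of~$N$ is $T(1,2)$. The only simplices of~$N$ not in the boundary are the tetrahedra and the triangles in~$[0,1,2]$.

\begin{lem}\label{lem_layer}
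Let $A$ be a cyclic complex that is a solid torus with boundary $T(a,c)$. Put $b=a+c$. Suppose that $a+b<m$ and that $a+b$ is not a length of~$A$. Then adding the orbit $[0,a,b,a+b]$ to~$A$ gives a solid torus with boundary $T(a,b)$. Its only new length is $a+b$.
\end{lem}

\begin{proof}
Every triangle of $T(a,c)$ has exactly one edge of length~$c$. So the $2n$ triangles of $T(a,c)$ split into $n$ pairs, which are the translates of the pair
$$
\{0,a,b\},\qquad \{a,b,a+b\}.
$$
These two triangles are faces of the tetrahedron $\{0,a,b,a+b\}$. Every face of this tetrahedron that lies in neither of them contains the edge $\{0,a+b\}$. The $n$ translates of this edge are distinct and do not belong to~$A$. Hence, if we add the $n$ tetrahedra one at a time, each meets the complex already built in a disk that consists of two boundary triangles. Such an attachment does not change the PL type. In the end the boundary consists of the translates of $\{0,a,a+b\}$ and $\{0,b,a+b\}$.
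\end{proof}

\begin{proof}[Proof of Proposition~\ref{propos_L}]
Starting from~$N$, apply Lemma~\ref{lem_layer} repeatedly so that the boundary runs through the sequence
\begin{align*}
&T(1,2),\ T(1,3),\ T(3,4),\ T(4,7),\ T(4,11),\ \ldots&&\text{if } s=3,\\
&T(1,2),\ T(1,3),\ T(1,4),\ T(4,5),\ T(4,9),\ \ldots&&\text{if } s=5,
\end{align*}
and stop at $T(4,r-4)$. The successive new lengths increase and do not exceed $r<m$, so the lemma applies every time. We obtain a solid torus~$A$ with boundary $T(4,r-4)$ and with the set of lengths $\{1,2,3,4\}\cup J$. It consists of all orbits of~$L_n$ except $[0,4,r,r+4]$. All simplices of~$A$ are short, of diameter at most~$r$.

Let $B$ be the complex with the remaining orbit. Since $2r+4=n$, in~$\Z_n$ we have
$$
\{0,4,r,r+4\}=\{-2r,-r,0,r\}.
$$
The number $r=m-2$ is odd and coprime to~$m$, so multiplication by~$r$ is a bijection of~$\Z_n$. It takes $N$ to~$B$. Thus $B$ is a solid torus, and its boundary has the orbits
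$$
[0,r,3r]=[0,r-4,r],\qquad [0,2r,3r]=[0,-4,r-4]=[0,4,r].
$$
So $\partial B=T(4,r-4)=\partial A$. Every simplex of~$B$ not in~$\partial B$ contains a translate of $\{0,r,2r\}$. It therefore has at least two edges of length~$r$ and does not belong to~$A$. Hence $A\cap B=\partial A=\partial B$. It follows that $L_n=A\cup B$ is a closed $3$-manifold with a Heegaard splitting of genus one, and that it has the same lengths as~$A$.

It remains to compute the fundamental group. To each oriented edge $(x,x+\ell)$ of~$A$ with $0<\ell<m$ assign the integer~$\ell$, and to the opposite edge assign~$-\ell$. This cochain~$\xi$ is a cocycle, since all triangles of~$A$ are short. Its value on any closed path is divisible by~$n$. So $\xi/n$ defines a homomorphism $\pi_1(A)\to\Z$. Consider the closed path
$$
\gamma\colon\quad 0\to r\to 2r\to 2r+4=0
$$
in~$A$. We have $\xi(\gamma)=r+r+4=n$. As $\pi_1(A)\cong\Z$, this shows that $\gamma$ generates $\pi_1(A)$. On the other hand, $\gamma$ bounds the triangle $\{0,r,2r\}$ of~$B$. The homomorphism $\pi_1(\partial B)\to\pi_1(B)$ is onto, so by van Kampen's theorem $\pi_1(A)\to\pi_1(L_n)$ is onto as well. Therefore $L_n$ is simply connected. The only simply connected manifold with a Heegaard splitting of genus one is~$S^3$.
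\end{proof}

\section{Equivariant bistellar moves}\label{section_moves}

Suppose that a combinatorial $3$-sphere contains two tetrahedra $\{a,b,c,u\}$ and $\{a,b,c,v\}$ but not the edge $\{u,v\}$. The corresponding \textit{bistellar move} replaces them with
\begin{equation}\label{eq_three}
\{a,b,u,v\},\qquad \{a,c,u,v\},\qquad \{b,c,u,v\}.
\end{equation}
The result is a combinatorial $3$-sphere with all the old edges and the one new edge $\{u,v\}$. Adding edges by a chain of such moves is a classical device, cf.\ Walkup~\cite{Wal70}. We need to do it for whole orbits at once.

\begin{lem}\label{lem_flip}
Let $K$ be a cyclic combinatorial $3$-sphere with no edge of length~$m$. Let $\sigma=\{a,b,c,u\}$ and $\tau=\{a,b,c,v\}$ be tetrahedra of~$K$ that lie in different orbits. Suppose that the length~$\ell$ of $\{u,v\}$ is neither $m$ nor a length of~$K$. Then replacing the orbits of~$\sigma$ and~$\tau$ with the orbits of the tetrahedra~\eqref{eq_three} gives a cyclic combinatorial $3$-sphere. Its lengths are $\ell$ and the lengths of~$K$.
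\end{lem}

\begin{proof}
The stabilizer of a tetrahedron in~$\Z_n$ acts freely on its four vertices, so its order divides~$4$. A nontrivial stabilizer would thus contain~$m$, and the tetrahedron would have an edge of length~$m$. Hence the $2n$ tetrahedra $\sigma+x$ and $\tau+x$, $x\in\Z_n$, are distinct. The $n$ edges $\{u+x,v+x\}$ are distinct as well, and none of them belongs to~$K$. So we can perform the bistellar moves for the pairs $(\sigma+x,\tau+x)$ one after another: none of them removes a tetrahedron of another pair or creates the new edge of another pair.
\end{proof}

\begin{propos}\label{propos_sweep}
Let $K$ be a cyclic combinatorial $3$-sphere with no edge of length~$m$, and let $h\ge0$. Suppose that
\begin{itemize}
\item[(i)] $K$ contains the tetrahedra
\begin{equation}\label{eq_old}
\{a,w,b,p_0\}\qquad\text{and}\qquad\{a,b,p_{i-1},p_i\},\quad 1\le i\le h;
\end{equation}
\item[(ii)] these $h+1$ tetrahedra lie in different orbits;
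\item[(iii)] the vertices $p_1,\ldots,p_h$ differ from~$w$, and the lengths of $\{w,p_1\},\ldots,\{w,p_h\}$ differ from each other, from~$m$, and from the lengths of~$K$.
\end{itemize}
Then replacing the orbits of the tetrahedra~\eqref{eq_old} with
$$
[a,w,b,p_h]\qquad\text{and}\qquad [a,w,p_{i-1},p_i],\quad [w,b,p_{i-1},p_i],\quad 1\le i\le h,
$$
gives a cyclic combinatorial $3$-sphere. Its lengths are those of~$K$ and those of $\{w,p_1\},\ldots,\{w,p_h\}$.
\end{propos}

We call this replacement the \textit{sweep of $(a,w,b)$ along $p_0,\ldots,p_h$}.

\begin{proof}
We use induction on~$h$. For $h=0$ nothing changes. For $h>0$, apply Lemma~\ref{lem_flip} to $\{a,b,p_0,w\}$ and $\{a,b,p_0,p_1\}$. This creates the orbits
$$
[a,w,b,p_1],\qquad [a,w,p_0,p_1],\qquad [w,b,p_0,p_1].
$$
By~(ii), the tetrahedra $\{a,b,p_{i-1},p_i\}$ with $i\ge2$ survive. None of them is a translate of $\{a,w,b,p_1\}$, because the latter has an edge of the new length. So the new sphere and the sequence $p_1,\ldots,p_h$ satisfy~(i)--(iii), and the induction hypothesis applies.
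\end{proof}

\section{Proof of Theorem~\ref{theorem_main_detail}}\label{section_proof}

\textsl{Case 1. Suppose that $m\ge7$ is odd.} We keep the notation of Section~\ref{section_initial} and put
$$
t=7\ \text{ if }s=3,\qquad\qquad t=5\ \text{ if }s=5.
$$
If $s=3$, then $m\ge9$, so in both cases $t\in J$. Starting from~$L_n$, we perform the following sweeps in turn:
\begin{enumerate}
\item the sweep of $(0,1,4)$ along $s,s+4,\ldots,r,r+4$;
\item the sweep of $(1,2,4)$ along $s,s+4,\ldots,r$;
\item the sweep of $(2,3,4)$ along $t,t+4,\ldots,r$.
\end{enumerate}
Let us check the conditions of Proposition~\ref{propos_sweep}.

\smallskip
\textit{Condition}~(i). The first sweep needs the tetrahedra $\{0,1,4,s\}$ and $\{0,4,j,j+4\}$, $j\in J$. They belong to~$L_n$.

The second sweep needs $\{1,4,j,j+4\}$ for $j\in J\setminus\{r\}$, and these are created by the first sweep. It also needs $\{1,2,4,s\}$. This is a translate of $\{0,1,2,3\}$ if $s=3$, and of $\{0,1,3,4\}$ if $s=5$. In either case it belongs to an orbit of~$L_n$ that the first sweep does not remove.

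The third sweep needs $\{2,4,j,j+4\}$ for $j\in J$ with $t\le j<r$, and these are created by the second sweep. It also needs $\{2,3,4,t\}$. If $s=5$, this is a translate of $\{0,1,2,3\}$, whose orbit has not been touched. If $s=3$, this is the tetrahedron $\{2,4,j,j+4\}$ with $j=3$, created by the second sweep.

\smallskip
\textit{Condition}~(ii). Each sweep has the form $(a,a+1,4)$ with $a\in\{0,1,2\}$. The tetrahedron $\{a,a+1,4,p_0\}$ is short of diameter $\max(4,p_0)-a$. For $p_0\le j\le r-4$, the tetrahedron $\{a,4,j,j+4\}$ is short of diameter $j+4-a$. These diameters are distinct and do not exceed~$r$. The only other tetrahedron involved is $\{0,4,r,r+4\}$ in the first sweep. It has three edges of length~$r$, so it is not a translate of any of the short ones.

\smallskip
\textit{Condition}~(iii). Table~\ref{table_lengths} shows the lengths of~$L_n$ and the lengths of the edges $\{w,p_i\}$ in each sweep. All progressions in the table have difference~$4$, and a progression is empty if its last term is smaller than its first. The entry $m-1$ comes from the edge $\{1,r+4\}$, since $r+3=m+1$. In each column every number from $1$ to $m-1$ occurs exactly once, and $m$ does not occur. This gives~(iii) for all three sweeps.

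\begin{table}[ht]
\caption{Lengths of $L_n$ and lengths added by the sweeps}\label{table_lengths}
\begin{tabular}{|l|l|l|}
\hline
& $s=3$, \ $m\equiv1\pmod4$ & $s=5$, \ $m\equiv3\pmod4$\\
\hline
$L_n$ & $1,2,3,4$ \ and \ $7,11,\ldots,m-2$ & $1,2,3,4$ \ and \ $5,9,\ldots,m-2$\\
Sweep 1 & $6,10,\ldots,m-3$ \ and \ $m-1$ & $8,12,\ldots,m-3$ \ and \ $m-1$\\
Sweep 2 & $5,9,\ldots,m-4$ & $7,11,\ldots,m-4$\\
Sweep 3 & $8,12,\ldots,m-5$ & $6,10,\ldots,m-5$\\
\hline
\end{tabular}
\end{table}

Thus we obtain a cyclic combinatorial $3$-sphere whose lengths are exactly $1,\ldots,m-1$. Its orbits are
\begin{gather*}
[0,1,j,j+4],\quad [1,2,j,j+4],\qquad j\in J,\ \ s\le j\le r-4,\\
[2,3,j,j+4],\quad [3,4,j,j+4],\qquad j\in J,\ \ t\le j\le r-4,\\
[2,3,4,r],\quad [1,2,4,r],\quad [0,1,4,r+4],\quad [0,1,r,r+4],\quad [1,4,r,r+4].
\end{gather*}
Translate each representative so that its first entry becomes~$0$. The first two lines then give the orbits $[0,1,i,i+4]$ with $2\le i\le r-4=m-6$. The last line gives the other five orbits in~\eqref{eq_odd}. So the sphere obtained is~$K_n$.

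\smallskip
\textsl{Case 2. Suppose that $m\ge4$ is even.} Take the join of the two cycles $0,2,\ldots,n-2$ and $1,3,\ldots,n-1$. It is a cyclic combinatorial $3$-sphere with the orbits $[0,2,j,j+2]$, $j=1,3,\ldots,m-1$. Its lengths are $2$ and the odd numbers smaller than~$m$. Perform the sweep of $(0,1,2)$ along $3,5,\ldots,m-1$. The tetrahedra~\eqref{eq_old} belong to the join and are short, of diameters $3,5,\ldots,m-1$. The new lengths are $4,6,\ldots,m-2$. So Proposition~\ref{propos_sweep} applies and gives a sphere with the lengths $1,\ldots,m-1$. Its orbits are $[0,1,2,m-1]$, $[0,2,m-1,m+1]$, and
$$
[0,1,j,j+2],\quad [1,2,j,j+2],\qquad j=3,5,\ldots,m-3.
$$
This is the list~\eqref{eq_even}. \qed

\section{Fixed points and even-dimensional spheres}\label{section_fixed}

We deduce Theorem~\ref{theorem_even} from a bound that holds for arbitrary complexes. For a finite simplicial complex~$K$, let $b_{\mathrm{ev}}$ and $b_{\mathrm{odd}}$ be the sums of its rational Betti numbers in even and in odd degrees, respectively.

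\begin{propos}\label{propos_bound}
Let $K$ be a cyclic simplicial complex of dimension~$d$ with $n$ vertices and $\chi(K)\ne0$. Then
$$
n\le (d+1)\max(b_{\mathrm{ev}},b_{\mathrm{odd}}).
$$
\end{propos}

\begin{proof}
Put $b=\max(b_{\mathrm{ev}},b_{\mathrm{odd}})$ and let $g$ be the shift $x\mapsto x+1$. Consider the eigenvalues of~$g$ on the even part and on the odd part of $H_*(K;\Q)$. All of them are nonzero. Pad the shorter list with zeros so that both lists have $b$ entries. The two resulting multisets differ, because $b_{\mathrm{ev}}\ne b_{\mathrm{odd}}$. By Newton's identities, a multiset of $b$ complex numbers is determined by its first $b$ power sums. Hence the Lefschetz number of~$g^j$ is nonzero for some $j$ with $1\le j\le b$.

By the Lefschetz theorem, $g^j$ fixes a point of~$|K|$. The simplex containing this point in its relative interior is $g^j$-invariant, so it contains a whole orbit of~$g^j$ on the vertices. This orbit has $n/\gcd(n,j)\ge n/b$ elements. Therefore $n/b\le d+1$.
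\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_even}]
A sphere of even dimension has $b_{\mathrm{ev}}=2$ and $b_{\mathrm{odd}}=0$. So $n\le 2d+2$ by Proposition~\ref{propos_bound}.

Suppose that $K$ is also centrally symmetric. No simplex of~$K$ contains two antipodal vertices, so any $d$-simplex is disjoint from its image under the involution. Hence $n=2d+2$, and $K$ is a subcomplex of the boundary of the cross-polytope with the same $d+1$ antipodal pairs. A proper subcomplex of a triangulated $d$-sphere has zero reduced homology in degree~$d$. Thus $K$ is the whole boundary.
\end{proof}

\end{document}
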